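# Sharp large-time asymptotics for the non-cutoff Boltzmann equation in $L^r_x$, $1\le r\le\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider small perturbations of a Maxwellian for the Boltzmann equation without angular cutoff in $\mathbb R^n$, for all $n\ge2$, $\gamma>-n$ and $0<s<1$. We find the leading large-time term of the solution and of its microscopic part in $L^2_vL^r_x$ for every $1\le r\le\infty$. We obtain matching upper and lower bounds, and characterize when they hold in terms of the conserved quantities. For $r<2$ the heat-equation rate fails: generically $\|F(t)-\mu\|_{L^1}$ grows like $t^{(n-1)/4}$. We also prove a necessary and sufficient condition for algebraic decay in $L^2$, and remove the $\varepsilon$-loss in the low-regularity decay rate of Duan, Sakamoto and Ueda.

## 1. Introduction

### 1.1 Setting

Let $x,v\in\mathbb R^n$, $n\ge2$. The collision kernel is $C|v-v_*|^\gamma\,\mathsf b(\cos\theta)$, supported in $0<\theta\le\pi/2$, with
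$$\sin^{n-2}\theta\;\mathsf b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,\qquad \gamma>-n .$$
Write $F=\mu+\sqrt\mu f$ with $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$. The Boltzmann equation $\partial_tF+v\cdot\nabla_xF=\mathcal Q(F,F)$ becomes
$$\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0, \tag{1.1}$$
where $\Gamma(g,h)=\mu^{-1/2}\mathcal Q(\sqrt\mu g,\sqrt\mu h)$ and $Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)$.

Let $P$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v_1,\dots,v_n,|v|^2\}\sqrt\mu$. Put $P^\perp=I-P$ and $S(t)=e^{-t(L+v\cdot\nabla_x)}$. Set
$$(\kappa,w)=\begin{cases}(0,\langle v\rangle),&\gamma+2s\ge0\quad\text{(hard potentials)},\\ (1,\langle v\rangle^{-\gamma-2s}),&\gamma+2s<0\quad\text{(soft potentials)}.\end{cases}$$
Let $K_*=\lfloor n/2\rfloor+1$ and fix an integer $K\ge2K_*$. With $\|\cdot\|$ the norm of $L^2_{x,v}$, define
$$\|f\|_{X_b}^2=\sum_{j+j'\le K}\|w^{b-j'}\nabla_x^j\nabla_v^{j'}f\|^2,\qquad Z_r=L^2_v(L^r_x).$$

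If $\ell\ge0$ and $\|f_0\|_{X_\ell}\le\varepsilon_0$, then (1.1) has a unique global solution [GS, St]. We call it an *$\ell$-small solution*. The threshold $\varepsilon_0$ depends only on the kernel, $n$, $K$ and the exponents in the statement at hand.

### 1.2 Previous results

**Strain** [St, Theorem 1.2] assumed $n\ge3$ and smallness in both $X_\ell$ and $Z_1$. He proved
$$\|f(t)\|_{Z_r}\lesssim\langle t\rangle^{-\frac n2(1-\frac1r)},\qquad 2\le r\le\infty,$$
with $\ell=2(\gamma+2s)$ for hard potentials and $\ell>n+K_*+1$ for soft potentials. He also proved $\|f(t)\|_{X_b}\lesssim\langle t\rangle^{-n/4}$, with $\ell>b+n/2$ in the soft case.

For $P^\perp f$ he gained a further factor $t^{-1/r}$, with an $\varepsilon$-loss for soft potentials, and noted that this falls short of the linear rate at $r=\infty$. He left the optimal rate for $n=2$ open, and conjectured that microscopic data gain $t^{-1/2}$ in the linear problem [St, Remark 1.2].

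**Sohinger and Strain** [SS] replaced smallness in $Z_1$ by finiteness in $\dot B^{-2\sigma}_{2,\infty}$, for $n\ge3$ and $\gamma+2s>-n/2$. For $\sigma\le n/4$ they proved the $L^2$ rate $t^{-\sigma}$, and the corresponding upper bounds for derivatives and in $L^r_xL^2_v$, $r\ge2$. They reached $\sigma\le(n+2)/4$ for hard potentials only.

**Duan, Sakamoto and Ueda** [DSU] constructed low-regularity solutions in $\mathbb R^3$ with data in $(L^1_k\cap L^p_k)L^2_v$ on the Fourier side. They proved the rate $t^{-\frac32(1-\frac1p)+\varepsilon}$ and posed the removal of $\varepsilon$ as a problem. Perturbations with polynomial velocity tails are treated in [CG, CDL].

**With angular cutoff** more is known. There are two-sided $L^2$ bounds [Zh, YY], fluid approximations [KMN] and pointwise estimates [LY, LLWW]. Recently Lei, Wei, Yang and Zhao [LWYZ] removed the $\varepsilon$ from the $L^2$ upper bound on $P^\perp f$ for cutoff soft potentials in $\mathbb R^3$.

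For the compressible Navier–Stokes equations, the profile and the exponents $\alpha(r)$ below are due to Hoff and Zumbrun [HZ].

### 1.3 New results

For a unit vector $\omega$ put $v_\omega=v\cdot\omega$, and let $\omega_1,\dots,\omega_{n-1}$ be an orthonormal basis of $\omega^\perp$. With $e_*=|v|^2\sqrt\mu/\sqrt{n(n+2)}$, an orthonormal basis of $\ker L$ is
$$e_0=\frac{(|v|^2-n-2)\sqrt\mu}{\sqrt{2(n+2)}},\qquad e_j=v_{\omega_j}\sqrt\mu\quad(1\le j<n),\qquad e_\pm=\frac{e_*\pm v_\omega\sqrt\mu}{\sqrt2}.$$
Gaussian integration gives $P(v_\omega e_j)=c_je_j$, where $c_0=\dots=c_{n-1}=0$ and $c_\pm=\pm c$ with $c=\sqrt{(n+2)/n}$. Define
$$\nu_j=\langle L^{-1}(v_\omega-c_j)e_j,\,(v_\omega-c_j)e_j\rangle>0 ,$$
where $L^{-1}$ is given by (3.3). Since $L$ is $O(n)$-invariant, these numbers do not depend on $\omega$. Moreover $\nu_1=\dots=\nu_{n-1}$ and $\nu_+=\nu_-$.

Using $\hat g(k)=\int e^{-ix\cdot k}g\,dx$ and $\omega=k/|k|$, define a kernel $G(t,x)$ with values in the operators on $\ker L$ by
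$$\hat G(t,k)e_j=e^{-ic_j|k|t-\nu_j|k|^2t}e_j .$$
The two profiles and the decay exponent are
$$\Phi=G(t,x)\int Pf_0\,dx,\qquad \Psi=-L^{-1}P^\perp(v\cdot\nabla_x\Phi),$$
$$\alpha(r)=\frac n2\Big(1-\frac1r\Big)-\frac{n-1}2\Big(\frac1r-\frac12\Big)_+ .$$

Let $(\mathsf M,\mathsf J,\mathsf E)=\iint(1,v,|v|^2)(F_0-\mu)\,dx\,dv$. Call $f_0$ *$r$-nondegenerate* if
$$\begin{cases}(\mathsf J,\mathsf E)\ne0,&1\le r<2,\\ (\mathsf M,\mathsf J,\mathsf E)\ne0,&r=2,\\ (\mathsf J,\ \mathsf E-(n+2)\mathsf M)\ne0,&2<r\le\infty.\end{cases}$$

**Theorem A.** Let $n\ge2$ and $b\ge0$. Let $\ell\ge b$ for hard potentials and $\ell>b+\frac n2+1$ for soft potentials. Let $f$ be an $\ell$-small solution with $f_0\in Z_1$; the $Z_1$ norm need not be small.

**(a)** For $2\le r\le\infty$, as $t\to\infty$,
$$\|w^b(f-\Phi)(t)\|_{Z_r}+t^{1/2}\|w^b(P^\perp f-\Psi)(t)\|_{Z_r}=o(t^{-\alpha(r)}). \tag{1.2}$$

**(b)** Suppose also that $w^{\ell-\kappa n/4}\ge\langle v\rangle^q$ for some $q>2n$, and that $\langle x\rangle^{q_1}f_0\in L^2_{x,v}$ for some $q_1>\max(\frac n2,\frac54)$. Then (1.2), without the factor $w^b$, also holds for $1\le r<2$.

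**(c)** Let $r$ be covered by (a) or (b). If $f_0$ is $r$-nondegenerate, then for large $t$
$$\|f(t)\|_{Z_r}\approx t^{-\alpha(r)},\qquad \|P^\perp f(t)\|_{Z_r}\approx t^{-\alpha(r)-1/2}.$$
Otherwise these norms are $o(t^{-\alpha(r)})$ and $o(t^{-\alpha(r)-1/2})$. Under the hypotheses of (b), if $(\mathsf J,\mathsf E)\neq0$, then for large $t$
$$\|F(t)-\mu\|_{L^1_{x,v}}\approx t^{(n-1)/4}.$$

For example, $f_0=\varepsilon\varphi(x)\sqrt\mu$ with $0\le\varphi\in C_c^\infty$, $\varphi\ne0$, is $r$-nondegenerate for every $r$.

The next result is a kinetic analogue of Wiegner's theorem [Wi].

**Theorem B.** Let $n\ge2$, $0<\sigma\le\frac{n+2}4$ and $\ell\ge\kappa\sigma$. For an $\ell$-small solution the following are equivalent:

1. $\|PS(t)f_0\|=O(t^{-\sigma})$;
2. $\|Pf(t)\|=O(t^{-\sigma})$;
3. $\|f(t)\|_{X_{\ell-\kappa\sigma}}=O(t^{-\sigma})$.

They hold whenever
$$\int_{|k|\le\delta}\big(|P\hat f_0|_{L^2_v}^2+|k|^2|P^\perp\hat f_0|_{L^2_v}^2\big)dk=O(\delta^{4\sigma})\qquad(\delta\to0). \tag{1.3}$$
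In particular, $f_0\in Z_1$ gives $\sigma=n/4$. If also $Pf_0=0$, it gives $\sigma=(n+2)/4$.

The last theorem uses the norms $L^2_\ell$ and $N_\ell$ of Section 2.

**Theorem C.** Let $n=3$, $\gamma+2s>-\frac32$, $\frac32<p\le\infty$, $\sigma=\frac32(1-\frac1p)$ and $\ell=\frac32\kappa$. Suppose a solution of (1.1) satisfies, for some $\sigma'\in(\frac\sigma2+\frac14,\sigma)$,
$$\|\langle t\rangle^{\sigma'}\hat f\|_{L^1_kL^\infty_tL^2_\ell}+\|\langle t\rangle^{\sigma'}P^\perp\hat f\|_{L^1_kL^2_tN_\ell}+\|\hat f\|_{L^p_kL^\infty_tL^2_v}<\infty. \tag{1.4}$$
Then $\|\hat f(t)\|_{L^1_kL^2_v}=O(t^{-\sigma})$.

By [DSU, Theorems 2.1 and 2.2], (1.4) holds for any prescribed $\sigma'<\sigma$ if $\gamma\le1$, $F_0\ge0$ and $\hat f_0$ is small in $(L^1_k\cap L^p_k)L^2_v$. For soft potentials the smallness is required with a sufficiently high polynomial weight. Theorem C therefore removes their $\varepsilon$-loss in $L^1_kL^2_v$.

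Theorems A and B contain [St, Theorem 1.2] under weaker hypotheses. To my knowledge, the following parts are new for non-cutoff kernels, in particular for soft potentials:

- the range $1\le r<2$ and the growth in $L^1$;
- the profiles, the lower bounds and the exact nondegeneracy conditions;
- the sharp microscopic rate for every $r$;
- the loss-free rates for $n=2$;
- the equivalence in Theorem B, and the range $\sigma>n/4$ for soft potentials;
- Theorem C.

I do not claim that the velocity weights are minimal.

## 2. Notation and quoted results

Write $|g|_b=|w^bg|_{L^2_v}$ and $|g|=|g|_0$. Let $L^2_b$ be the corresponding space, and put $\mathcal R=\bigcap_bL^2_b$. Since $w$ is a positive power of $\langle v\rangle$, multiplication by $v$ preserves $\mathcal R$. With $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$, define
$$|g|_{N_b}^2=|\langle v\rangle^{\frac{\gamma+2s}2}g|_b^2+\iint_{d\le1}\langle v\rangle^{\gamma+2s+1}w^{2b}(v)\frac{|g(v')-g(v)|^2}{d(v,v')^{n+2s}}\,dv\,dv',$$
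$$|g|_{N_b'}=\sup_{|h|_{N_b}\le1}|\langle w^{2b}g,h\rangle|,\qquad |g|_{H_b}^2=\sum_{j\le K_*}|\nabla_v^jg|_{b-j}^2 .$$
Note that $|g|_{N_b}\ge|g|_{b-\kappa/2}$.

The dissipation norm of [DSU] is equivalent to $N_0$, since both squared norms are comparable to $\langle Lg,g\rangle+|Pg|^2$. Also $|g|_{N_b}\approx|w^bg|_{N_0}$, because $|w^b(v')-w^b(v)|\lesssim w^b(v)\langle v\rangle^{-1}|v-v'|$ when $d\le1$.

For functions of $(k,v)$ put $\|g\|_{p,b}=\|\,|g|_b\|_{L^p_k}$ and $\|g\|_p=\|g\|_{p,0}$. Let $\rho(k)=\min(1,|k|^2)$ and $S_k(t)=e^{-t(L+iv\cdot k)}$, so that $S_k(t)^*=S_{-k}(t)$. Linear evolution equations are understood in the usual variational sense.

We use four published results. In each, $b\ge0$ and $\lambda>0$.

**(Q1) Coercivity** [GS, Theorem 8.1 and Lemma 2.6]. The operator $L$ is self-adjoint, and
$$\langle Lg,g\rangle\ge\lambda|P^\perp g|_{N_0}^2,\qquad \operatorname{Re}\langle w^{2b}Lg,g\rangle\ge\lambda|g|_{N_b}^2-C|g|^2_{L^2(|v|\le C)} .$$

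**(Q2) Trilinear estimates** [GS, Theorem 2.1 and Section 6]. We have $P\Gamma(g,g)=0$ and
$$|\Gamma(g,h)|_{N_b'}\lesssim|g|_{H_b}|h|_{N_b}.$$
If $\gamma+2s>-n/2$, then $|g|_{H_b}$ may be replaced by $|g|_b$.

**(Q3) Linear Lyapunov inequality** [St, Theorem 2.3]. For $g=S_k(t)g_0$ there is $y_b\approx|g|_b^2$, uniformly in $k$, such that
$$y_b'+\lambda\rho(k)|g|^2_{b-\kappa/2}\le0 .$$

**(Q4) Nonlinear Lyapunov inequalities** [St, Theorem 1.1, valid for $n\ge2$ by Remark 1.2]. If $\|f_0\|_{X_b}$ is small, there are functionals
$$E_b\approx\|f\|_{X_b}^2,\qquad E^h_b\approx\|\nabla_xPf\|^2_{H^{K-1}_xL^2_v}+\|P^\perp f\|_{X_b}^2,$$
$$D_b\approx\|\nabla_xPf\|^2_{H^{K-1}_xL^2_v}+\sum_{j+j'\le K}\|\nabla_x^j\nabla_v^{j'}P^\perp f\|^2_{L^2_xN_{b-j'}},$$
such that
$$\frac d{dt}E_b+\lambda D_b\le0,\qquad \frac d{dt}E_b^h+\lambda D_b\le C\|\nabla_xPf\|^2 .$$

Each proof uses (Q4) for finitely many $b\in[0,\ell]$.

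We combine Schonbek's Fourier splitting [Sc] with velocity splitting as in [SG, St]. For $R\ge1$ and $a\ge0$,
$$w^{2b}\le R\,w^{2b-\kappa}+R^{-2a}w^{2b+2\kappa a}. \tag{2.1}$$
Consequently
$$E^h_b\lesssim RD_b+R^{-2a}\|f\|^2_{X_{b+\kappa a}}, \tag{2.2}$$
$$E_b\lesssim RD_b+R^{-2a}\|f\|^2_{X_{b+\kappa a}}+\int_{|k|^2\le1/R}|P\hat f|^2dk. \tag{2.3}$$

**Lemma 1.** Suppose $y'+\lambda D\le0$ and $y(t)\le C_0\big(RD(t)+z(t,R)\big)$ for all $R\ge1$. Given $A>0$, put $R(t)=1+\lambda t/(C_0A)$. Then
$$R(t)^Ay(t)\le y(0)+\lambda\int_0^tR(\tau)^{A-1}z(\tau,R(\tau))\,d\tau .$$

*Proof.* We have $(R^Ay)'\le-\lambda R^AD+\lambda R^{A-1}(RD+z)=\lambda R^{A-1}z$. ∎

Apply this to (Q3) in the time variable $\rho(k)t$, with $A=2a+1$. Using (2.1) and the monotonicity of $y_{b+\kappa a}$, we get
$$|S_k(t)g|_b\lesssim\langle\rho(k)t\rangle^{-a}|g|_{b+\kappa a}\qquad(a,b\ge0). \tag{2.4}$$
Testing against $\ker L\subset\mathcal R$ and using the adjoint gives, with no loss of weight,
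$$|PS_k(t)g|\lesssim\langle\rho(k)t\rangle^{-a}|g|. \tag{2.5}$$

When $a$ is not specified, it may be taken arbitrarily large. We repeatedly use
$$\big\||k|^j\langle|k|^2t\rangle^{-a}\big\|_{L^p(|k|\le1)}\lesssim\langle t\rangle^{-\frac j2-\frac n{2p}}. \tag{2.6}$$

## 3. Linear estimates

No spectral gap is used in this section. The first lemma gains a factor $|k|$ from a commutator identity.

**Lemma 2.** For $\phi\in\ker L$ and all $k$,
$$|P^\perp S_k(t)\phi|_{N_0}\lesssim|k|\langle\rho(k)t\rangle^{-a}|\phi| .$$

*Proof.* Let $g=S_k(t)\phi$. Since $L\phi=0$, we have $\partial_tg=-S_k(t)(iv\cdot k\,\phi)$. Hence
$$Lg=S_k(t)(iv\cdot k\,\phi)-iv\cdot k\,S_k(t)\phi .$$
By (2.4), $|Lg|_{1/2}\lesssim|k|\langle\rho(k)t\rangle^{-a}|\phi|$. By (Q1),
$$\lambda|P^\perp g|_{N_0}^2\le\langle Lg,P^\perp g\rangle\le|Lg|_{1/2}|P^\perp g|_{N_0}.\qquad∎$$

Let $Q_k=P^\perp$ for $|k|\le1$ and $Q_k=I$ for $|k|>1$. Let $V_k(t)$ be the solution operator of $\partial_tg+Lg+Q_k(iv\cdot k\,g)=0$ on the range of $Q_k$.

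**Lemma 3.** For $a,b\ge0$, uniformly in $k$,
$$|V_k(t)g|_b\lesssim\langle t\rangle^{-a}|g|_{b+\kappa a}. \tag{3.1}$$
Suppose further that $\partial_tg+Lg+Q_k(iv\cdot k\,g)=F_1+F_2$, where $g,F_1,F_2$ are fixed by $Q_k$. Let $\beta>1$, $b'=b+\kappa\beta$, $t\ge2$ and $t_0=\lfloor t/2\rfloor$. Then, summing over integers $m$,
$$\begin{aligned}|g(t)|_b\lesssim{}& t^{-a}|g(t_0)|_{b+\kappa a}+\sum_{t_0\le m\le t}\langle t-m\rangle^{-\beta}\|F_1\|_{L^2(m,m+1;N'_{b'})}\\&+\int_{t_0}^t\langle t-\tau\rangle^{-\beta}|F_2(\tau)|_{b'}\,d\tau.\end{aligned} \tag{3.2}$$

*Proof.* For $|k|>1$, (3.1) is (2.4). For $|k|\le1$ we have $|\langle w^{2b}P(iv\cdot k\,g),g\rangle|\lesssim|g|_{-1/2}^2$. So, for the homogeneous equation, (Q1) gives
$$\tfrac12\tfrac d{dt}|g|^2+\lambda|g|_{N_0}^2\le0,\qquad \tfrac12\tfrac d{dt}|g|_b^2+\lambda|g|^2_{N_b}\le C|g|^2_{-1/2}.$$
Since $|g|_{-1/2}\le|g|_{N_0}$, the functional $C_1|g|^2+|g|_b^2$ with $C_1$ large satisfies (Q3) with $\rho=1$. This yields (3.1) just as (Q3) yielded (2.4).

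The second energy inequality also holds for $|k|>1$. Use it with weight $b'$, source $F_1$ and zero data at time $m$. The source contributes at most $|F_1|_{N'_{b'}}|g|_{N_{b'}}$. By Young's and Gronwall's inequalities, the value $g_m$ of that solution at time $t_m'=\min(m+1,t)$ satisfies
$$|g_m|_{b'}\lesssim\|F_1\|_{L^2(m,m+1;N'_{b'})}.$$
By linearity,
$$g(t)=V_k(t-t_0)g(t_0)+\sum_{t_0\le m\le t}V_k(t-t_m')g_m+\int_{t_0}^tV_k(t-\tau)F_2(\tau)\,d\tau .$$
Now apply (3.1). ∎

Taking $k=0$ in (3.1), we see that
$$L^{-1}g=\int_0^\infty V_0(t)g\,dt,\qquad |L^{-1}g|_b\lesssim|g|_{b+2}, \tag{3.3}$$
defines an inverse of $L$ on $P^\perp\mathcal R$.

The next proof uses the expansion of Ellis and Pinsky [EP]. Approximate eigenvectors suffice, so it also works for soft potentials.

**Lemma 4.** For $0<|k|\le1$ and $g\in L^2_v$,
$$|PS_k(t)g-\hat G(t,k)Pg|\lesssim|k|\langle|k|^2t\rangle^{-a}|g| .$$

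*Proof.* Fix $j$, and put $\mathcal T=v_\omega-c_j$ and $\psi=L^{-1}\mathcal Te_j$.

If $j'\ne j$ and $c_{j'}=c_j$, then $\langle\psi,\mathcal Te_{j'}\rangle=0$. Indeed, some reflection fixing $\omega$ changes the sign of exactly one of $e_j,e_{j'}$. Therefore $P\mathcal T\psi-\nu_je_j$ is orthogonal to the kernel of the symmetric operator $P\mathcal TP$ on $\ker L$. So there is $\psi_0\in\ker L$ with
$$P\mathcal T\psi_0=P\mathcal T\psi-\nu_je_j .$$
Put $\phi_1=\psi_0-\psi$. Then $P(\mathcal T\phi_1+\nu_je_j)=0$, and we may put $\phi_2=L^{-1}(\mathcal T\phi_1+\nu_je_j)$. Both functions lie in $\mathcal R$, uniformly in $\omega$ by rotation invariance.

Set $\phi=e_j+i|k|\phi_1+|k|^2\phi_2$ and $z=ic_j|k|+\nu_j|k|^2$. In
$$\varrho:=(L+iv\cdot k-z)\phi=(L+i|k|\mathcal T-\nu_j|k|^2)\phi$$
the terms of order $1$, $|k|$ and $|k|^2$ cancel. Thus $|\varrho|_b\lesssim|k|^3$ for every $b$. By Duhamel's formula and (2.4),
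$$|S_k(t)\phi-e^{-zt}\phi|\le\int_0^te^{-\nu_j|k|^2(t-\tau)}|S_k(\tau)\varrho|\,d\tau\lesssim|k|\langle|k|^2t\rangle^{-a}.$$
Since $|\phi-e_j|_b\lesssim|k|$ for every $b$, the same bound holds with $e_j$ in place of $\phi$. It therefore bounds the operator norm of $S_k(t)P-\hat G(t,k)P$ on $L^2_v$. Take adjoints and use $\hat G(t,k)^*=\hat G(t,-k)$. ∎

### Consequences for the nonlinear equation

For a solution of (1.1) define
$$\hat u=\mathbf 1_{|k|\le1}P\hat f,\qquad h=f-u,\qquad \Gamma^b_m(k)=\|\widehat{\Gamma(f,f)}(\cdot,k)\|_{L^2(m,m+1;N_b')}.$$
Test the Fourier transform of (1.1) against $S_{-k}(t-\tau)\phi$, with $\phi\in\ker L$. Since $P\Gamma(f,f)=0$,
$$\langle\hat f(t)-S_k(t)\hat f_0,\phi\rangle=\int_0^t\big\langle\widehat{\Gamma(f,f)}(\tau),P^\perp S_{-k}(t-\tau)\phi\big\rangle\,d\tau .$$
Lemma 2 then gives
$$|P\hat f(t,k)-PS_k(t)\hat f_0(k)|\lesssim\sum_{0\le m\le t}|k|\langle\rho(k)(t-m)\rangle^{-a}\,\Gamma_m^0(k). \tag{3.4}$$
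The remaining part $\hat h=Q_k\hat f$ solves
$$\partial_t\hat h+L\hat h+Q_k(iv\cdot k\,\hat h)=\widehat{\Gamma(f,f)}-P^\perp(iv\cdot k\,\hat u). \tag{3.5}$$
For an $\ell$-small solution, (Q2) gives $\|\Gamma(f,f)\|^2_{L^1_xN_0'}\lesssim E_0(E_0+D_0)$. Hence, by (Q4),
$$\sup_k\Gamma^0_m(k)\lesssim E_0(m). \tag{3.6}$$

**Remark.** For the linear equation with $Pf_0=0$, Lemma 4 and the Hausdorff–Young inequality give $\|u(t)\|\lesssim\langle t\rangle^{-\sigma}\|f_0\|_{Z_r}$. Here $1\le r\le2$ and $\sigma=\frac n2(\frac1r-\frac12)+\frac12$. Applying (3.2) to the linear version of (3.5) gives
$$\|S(t)f_0\|\lesssim\langle t\rangle^{-\sigma}\big(\|f_0\|_{Z_r}+\|w^{\kappa\sigma}f_0\|\big).$$
This is the gain of $t^{-1/2}$ conjectured in [St, Remark 1.2], for all $\gamma>-n$.

## 4. Proof of Theorem B

Apply Lemma 1 with $A=\frac n2+2$ to (Q4) and to (2.3) with $a=\sigma$. For $b\in\{0,\ell-\kappa\sigma\}$ we obtain, with $R(t)\approx\langle t\rangle$,
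$$\langle t\rangle^AE_b(t)\lesssim E_\ell(0)\langle t\rangle^{A-2\sigma}+\int_0^t\langle\tau\rangle^{A-1}I(\tau)\,d\tau, \tag{4.1}$$
where $I(t)=\int_{|k|^2\le1/R(t)}|P\hat f(t)|^2dk$. This proves (2)⇒(3). The implication (3)⇒(2) is trivial.

**(1)⇒(3).** Put $B=E_\ell(0)+\sup_t\langle t\rangle^{2\sigma}\|PS(t)f_0\|^2$. By (3.4) and (3.6),
$$I(t)\lesssim B\langle t\rangle^{-2\sigma}+\langle t\rangle^{-\frac{n+2}2}\Big(\sum_{m\le t}E_0(m)\Big)^2. \tag{4.2}$$
Let $\sigma_0=\min(\sigma,\frac34)$ and $Y=\sup_{t\le T}\langle t\rangle^{2\sigma_0}E_0(t)$, which is finite for finite $T$. Since $E_0(m)\le E_0(0)^{1/2}Y^{1/2}\langle m\rangle^{-\sigma_0}$, we have for $t\le T$
$$\Big(\sum_{m\le t}E_0(m)\Big)^2\lesssim E_0(0)\,Y\langle t\rangle^{2-2\sigma_0}.$$
As $n\ge2$, it follows that $I(t)\lesssim(B+E_0(0)Y)\langle t\rangle^{-2\sigma_0}$.

Now (4.1) with $b=0$ gives $Y\le CB+CE_0(0)Y$, with $C$ independent of $f_0$ and $T$. Smallness of $E_0(0)$ alone therefore gives $Y\lesssim B$.

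If $\sigma\le\frac34$, we have shown that $I(t)\lesssim B\langle t\rangle^{-2\sigma}$. If $\sigma>\frac34$, then $\sum_mE_0(m)\lesssim B$, and (4.2) gives $I(t)\lesssim(B+B^2)\langle t\rangle^{-2\sigma}$. In both cases (4.1) yields
$$E_{\ell-\kappa\sigma}(t)\lesssim(B+B^2)\langle t\rangle^{-2\sigma}.$$

**(3)⇒(1).** By (2.5), the frequencies $|k|>1$ of $PS(t)f_0$ decay faster than any power. On $|k|\le1$, the estimates (3.4), (3.6) and (2.6) bound the $L^2$ norm of $P\hat f-PS_k(t)\hat f_0$ by a constant times
$$\sum_{m\le t}\langle t-m\rangle^{-\frac{n+2}4}\langle m\rangle^{-2\sigma}\lesssim\langle t\rangle^{-\frac{n+2}4}\sum_{m\le t}\langle m\rangle^{-2\sigma}+\langle t\rangle^{-2\sigma}\log(2+t)\lesssim\langle t\rangle^{-\sigma}.$$
Here we used $\frac{n+2}4\ge\max(1,\sigma)$.

**Sufficiency of (1.3).** For $|k|\le1$, Lemma 4 gives
$$|PS_k(t)\hat f_0|\lesssim\langle|k|^2t\rangle^{-a}\big(|P\hat f_0|+|k||P^\perp\hat f_0|\big).$$
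Split the $k$-integral into $|k|\le t^{-1/2}$ and the shells $|k|\approx2^jt^{-1/2}$. Then (1.3) gives (1). The last assertions of the theorem follow from $\sup_k|\hat f_0(k)|\le\|f_0\|_{Z_1}$. ∎

## 5. Proof of Theorem A(a)

From now on, constants may depend on $f_0$. Put $\Lambda=\log(2+t)$ and
$$\Phi^*=G(t)*_xPf_0,\qquad \Psi^*=-L^{-1}P^\perp(v\cdot\nabla_x\Phi^*).$$

**Proposition 5.** Under the hypotheses of Theorem A(a), there is $\delta_1\in(0,\frac12)$ such that, with $\delta_2=\frac12$, for $p=1,2$ and $t\ge2$,
$$\|\hat f-\hat\Phi^*\|_{p,b}+t^{1/2}\|P^\perp\hat f-\hat\Psi^*\|_{p,b}\lesssim\epsilon_p(t):=\Lambda\,t^{-\frac n{2p}-\delta_p}.$$

*Proof.* **Step 1: a pointwise bound on $P\hat f$.** Theorem B and (3.6) give
$$\|f(t)\|_{X_{\ell-\kappa n/4}}\lesssim\langle t\rangle^{-n/4},\qquad\sup_k\Gamma^0_m\lesssim\langle m\rangle^{-n/2}. \tag{5.1}$$
Fix $R_0\ge1$, and let $|k|\le R_0$ and $t\ge1$. In (3.4), the terms with $m\le t/2$ contribute $O(\Lambda|k|\langle|k|^2t\rangle^{-a})$. The other terms contribute $O(t^{-n/2}|k|^{-1})$. Since $\Lambda\lesssim\sqrt t$ and $a$ is arbitrary, (2.5) gives
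$$|P\hat f(t,k)|\lesssim U_t(k):=\mathbf 1_{|k|\le R_0}\big(\langle|k|^2t\rangle^{-a}+t^{-n/2}|k|^{-1}\big)\qquad(|k|\le R_0).$$
Because $n\ge2$,
$$\|U_t\|_1\lesssim t^{-n/2},\qquad\||k|U_t\|_2\lesssim t^{-(n+2)/4}. \tag{5.2}$$

**Step 2: the higher-order energy.** Choose $\beta>1$ and $a_0>\frac12$ with
$$b+\kappa(\beta+a_0+\tfrac n4)\le\ell .$$
This is possible since $\frac n2+1\ge\frac n4+\frac32$. Put $b'=b+\kappa\beta$.

The frequencies $|k|>R_0$ contribute at most $CR_0^{-2}D_{b'}$ to $\|\nabla_xPf\|^2$. Taking $R_0$ large, (Q4) and (5.2) give
$$\tfrac d{dt}E^h_{b'}+\tfrac\lambda2D_{b'}\lesssim\langle t\rangle^{-\frac n2-1}.$$
Let $\vartheta=1/(2a_0+1)<\frac12$. Use (2.2) with $a=a_0$ and $R=(1+t)^\vartheta$, together with (5.1). For some $\lambda'>0$,
$$\tfrac d{dt}E^h_{b'}+\lambda'(1+t)^{-\vartheta}E^h_{b'}\lesssim\langle t\rangle^{-\frac n2-1}.$$
Set $\delta_1=\frac12-\vartheta$. Apply Gronwall's lemma to the last inequality, and then integrate the preceding one over $[t,t+1]$. This gives
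$$E^h_{b'}(t)+\int_t^{t+1}D_{b'}\,d\tau\lesssim\langle t\rangle^{-\frac{n+1}2-\delta_1}. \tag{5.3}$$

**Step 3: the nonlinear term.** We claim that for $m\ge1$ and $p=1,2$,
$$\|\Gamma^0_m\|_p+\|\Gamma^{b'}_m\|_p\lesssim m^{-\frac n{2p}-\frac12-\delta_p}. \tag{5.4}$$
The same argument handles both weights, so we treat $b'$.

Write $\Gamma(f,f)=\Gamma(u,u)+\tilde\Gamma$, where $\tilde\Gamma=\Gamma(u,h)+\Gamma(h,u)+\Gamma(h,h)$. Since $K\ge2K_*$ and $Ph$ has only frequencies $|k|>1$,
$$\|h\|^2_{H^{K_*}_xH_{b'}}\lesssim E^h_{b'},\qquad\|h\|^2_{H^{K_*}_xN_{b'}}\lesssim D_{b'}.$$
The $x$-derivatives of $u$ are bounded pointwise by $C\|\hat u\|_1$, in any velocity norm. By (Q2) and the product estimate in $H_x^{K_*}$,
$$\|\tilde\Gamma\|_{H^{K_*}_xN'_{b'}}\lesssim\|\hat u\|_1(E^h_{b'}+D_{b'})^{1/2}+(E^h_{b'}D_{b'})^{1/2}.$$
By (5.2), (5.3) and $\frac n2\ge\frac{n+1}4+\frac{\delta_1}2$, the $L^2(m,m+1)$ norm of the right side is $O(m^{-\frac{n+1}2-\delta_1})$. This gives (5.4) for $\tilde\Gamma$. For $p=1$ use Cauchy–Schwarz in $k$, and for $p=2$ use $\frac{n+1}2\ge\frac n4+1$.

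Next, $|\widehat{\Gamma(u,u)}|_{N'_{b'}}\lesssim|\hat u|*|\hat u|$. For $p=1$ its contribution is at most $C\|U_m\|_1^2\lesssim m^{-n}$. For $p=2$ it is at most $C\sup_{[m,m+1]}\|\hat u\|_1\|\hat u\|_2\lesssim m^{-3n/4}$. Both bounds suffice for (5.4) when $n\ge2$.

**Step 4: the macroscopic error.** Let $W=\hat u-\mathbf 1_{|k|\le1}\hat\Phi^*$. By Lemma 4, (3.4) and (5.1),
$$|W(t,k)|\lesssim\Lambda|k|\langle|k|^2t\rangle^{-a}+\sum_{t/2<m\le t}|k|\langle|k|^2(t-m)\rangle^{-a}\Gamma^0_m(k).$$
For $j=0,1$ we have $\sum_{m\le t}\langle t-m\rangle^{-(j+1)/2}\lesssim\Lambda t^{(1-j)/2}$. Use (2.6) in $L^p$ for the first term, and in $L^\infty$ together with (5.4) for the sum. This gives
$$\||k|^jW(t)\|_p\lesssim t^{-j/2}\epsilon_p(t)\qquad(j=0,1,\ t\ge1). \tag{5.5}$$

**Step 5: the remaining error.** Let $g=\hat h-\mathbf 1_{|k|\le1}\hat\Psi^*$. Since $L\hat\Psi^*=-P^\perp(iv\cdot k\,\hat\Phi^*)$, equation (3.5) shows that $g$ solves the equation of Lemma 3 with
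$$F_1=\widehat{\Gamma(f,f)},\qquad F_2=-P^\perp(iv\cdot k\,W)-\mathbf 1_{|k|\le1}\big(\partial_t\hat\Psi^*+P^\perp(iv\cdot k\,\hat\Psi^*)\big).$$
Let $\nu=\min_j\nu_j$. By (3.3), $|F_2|_{b'}\lesssim|k||W|+|k|^2e^{-\nu|k|^2t}$. So (5.5) gives $\|F_2(t)\|_{p,b'}\lesssim t^{-1/2}\epsilon_p(t)$.

Take $a=\frac n2+1$ in (3.2). Since $b+\kappa a\le\ell$ and $K>n/2$, we have $\|g(t_0)\|_{p,b+\kappa a}\lesssim1$. Taking $L^p_k$ norms in (3.2), and using (5.4) and $\beta>1$, we obtain
$$\|g(t)\|_{p,b}\lesssim t^{-1/2}\epsilon_p(t).$$

Finally,
$$\hat f-\hat\Phi^*=W+g+\mathbf 1_{|k|\le1}\hat\Psi^*-\mathbf 1_{|k|>1}\hat\Phi^*,\qquad P^\perp\hat f-\hat\Psi^*=P^\perp g-\mathbf 1_{|k|>1}\hat\Psi^* .$$
The terms carrying $\mathbf 1_{|k|>1}$ are exponentially small, and $\|\hat\Psi^*\|_{p,b}\lesssim t^{-\frac n{2p}-\frac12}$. ∎

*Proof of Theorem A(a).* The function $P\hat f_0$ is bounded and continuous, and
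$$\hat\Phi^*-\hat\Phi=\hat G(t,k)\big(P\hat f_0(k)-P\hat f_0(0)\big).$$
Substitute $k=\xi/\sqrt t$ and use dominated convergence. Together with Proposition 5 this gives
$$\|\hat f-\hat\Phi\|_{p,b}+t^{1/2}\|P^\perp\hat f-\hat\Psi\|_{p,b}=o(t^{-n/(2p)})$$
for $p=1,2$, and hence for $1\le p\le2$ by Hölder's inequality.

Let $\frac1p+\frac1r=1$. The Hausdorff–Young and Minkowski inequalities give $\|g\|_{Z_r}\lesssim\|\hat g\|_{L^2_vL^p_k}\le\|\hat g\|_p$. Since $\frac n{2p}=\alpha(r)$, (1.2) follows. ∎

## 6. The size of the profiles

Estimates of this type go back to [HZ]. We include the proofs.

We use a standard stationary-phase bound. Let $A$ be smooth and supported in a fixed annulus. For $T\ge1$ and every $N$,
$$|\mathcal F^{-1}(e^{\pm iT|\xi|}A)(y)|\le C_NT^{-\frac{n-1}2}\langle|y|-T\rangle^{-N}, \tag{6.1}$$
where $C_N$ is controlled by finitely many derivatives of $A$. For $|y|\approx T$ this follows from stationary phase on the sphere and radial integration by parts. Elsewhere the phase has no critical point.

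**Lemma 6.** For $t\ge1$ and $j=0,1,2$,
$$\|\nabla_x^jG(t)\|_{L^1}\lesssim t^{\frac{n-1}4-\frac j2},\qquad\|\nabla^j_xG(t)\|_{L^1(|x|\ge2ct)}\lesssim t^{-j/2}.$$

*Proof.* Put $T=c\sqrt t$ and write $G(t,x)=t^{-n/2}\mathcal G_T(x/\sqrt t)$. In the basis $e_0,e_*,v_1\sqrt\mu,\dots,v_n\sqrt\mu$, the nonzero blocks of $\hat{\mathcal G}_T(\xi)$ are
$$e^{-\nu_0|\xi|^2},\qquad e^{-\nu_+|\xi|^2}\cos T|\xi|,\qquad -i\xi\, e^{-\nu_+|\xi|^2}\frac{\sin T|\xi|}{|\xi|},$$
$$e^{-\nu_1|\xi|^2}I+\big(e^{-\nu_+|\xi|^2}\cos T|\xi|-e^{-\nu_1|\xi|^2}\big)\frac{\xi\otimes\xi}{|\xi|^2}.$$
Decompose the symbol of $\nabla^j\mathcal G_T$ using a smooth dyadic partition $1=\chi_0(T\xi)+\sum_{m\ge1}\chi(2^{-m}T\xi)$. Dilating a symbol does not change the $L^1$ norm of its kernel.

In the variable $\zeta=T\xi$, the blocks are smooth functions of $(\zeta,T^{-2})\in\mathbb R^n\times[0,1]$. So the $\chi_0$ piece has $L^1$ norm $O(1)$.

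In the variable $\zeta=2^{-m}T\xi$, the $m$-th piece has the form $A_0(\zeta)+\sum_\pm e^{\mp i2^m|\zeta|}A_\pm(\zeta)$. The amplitudes are supported in a fixed annulus, and their derivatives are $O(e^{-\lambda4^m/T^2})$. By (6.1), this piece has $L^1$ norm $O(2^{m(n-1)/2}e^{-\lambda4^m/T^2})$, and its $L^1$ norm on $|y|\ge2T$ is $O(2^{-m})$.

Summing over $m$ gives $O(T^{(n-1)/2})$ and $O(1)$, respectively. Rescaling to $x$ finishes the proof. ∎

**Lemma 7.** Let $1\le r\le\infty$. If $f_0$ is $r$-nondegenerate, then $\|\Phi\|_{Z_r}\approx t^{1/2}\|\Psi\|_{Z_r}\approx t^{-\alpha(r)}$ for large $t$. Otherwise both quantities are $o(t^{-\alpha(r)})$.

*Proof.* Both profiles take values in a fixed finite-dimensional subspace of $L^2_v$. For such functions the norms of $Z_r$ and $L^r_xL^2_v$ are equivalent. The upper bounds follow from Hausdorff–Young for $r\ge2$, from Lemma 6 for $r=1$, and by interpolation for $1<r<2$.

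Write either $\Phi$ or $t^{1/2}\Psi$ as $t^{-n/2}\Theta_T(x/\sqrt t)$. Then
$$\hat\Theta_T(\xi)=\sum_{\iota\in\{0,1,-1\}}e^{-i\iota T|\xi|}A_\iota(\xi),$$
where the $A_\iota$ are independent of $T$, smooth away from $0$, and bounded by a Gaussian.

For $\Phi$, the formulas for $e_j$ show that
$$A_0\not\equiv0\iff(\mathsf J,\mathsf E-(n+2)\mathsf M)\ne0,\qquad A_{\pm1}\not\equiv0\iff(\mathsf J,\mathsf E)\ne0 .$$
The same holds for $\Psi$. Indeed, on the eigenspace of $Pv_\omega P$ with eigenvalue $c_j$, the map $e\mapsto P^\perp(v_\omega e)=(v_\omega-c_j)e$ is injective.

Suppose $A_\iota\not\equiv0$. Choose $0\le\chi\in C_c^\infty(\mathbb R^n\setminus0)$ with $\int\chi|A_\iota|^2>0$, and set $\hat\Xi_T=e^{-i\iota T|\xi|}\chi A_\iota$. By Plancherel and the Riemann–Lebesgue lemma in $|\xi|$,
$$\int\langle\Theta_T,\Xi_T\rangle\,dy\to(2\pi)^{-n}\int\chi|A_\iota|^2d\xi>0 .$$
If $\iota=0$, then $\|\Xi_T\|_{L^{r'}}=O(1)$, so $\|\Theta_T\|_{L^r}\gtrsim1$. If $\iota=\pm1$, then (6.1) gives $\|\Xi_T\|_{L^{r'}}\lesssim T^{-(n-1)(\frac1r-\frac12)}$, so $\|\Theta_T\|_{L^r}\gtrsim T^{(n-1)(\frac1r-\frac12)}$. The first bound is the required one for $r\ge2$, and the second for $r\le2$.

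It remains to treat the degenerate cases.

- If $r=2$, then $\Theta_T=0$.
- If $r<2$, only the mode $e_0$ is present. Then $\Theta_T$ is a fixed Schwartz function, whose norm is $o(T^{(n-1)(\frac1r-\frac12)})$.
- If $r>2$, then $A_0=0$. Approximate $A_{\pm1}$ in $L^{r'}$ by functions in $C_c^\infty(\mathbb R^n\setminus0)$. Hausdorff–Young and (6.1) give $\|\Theta_T\|_{L^r}\to0$. ∎

## 7. Proof of Theorem A(b) and (c)

The $L^2$ error in Proposition 5 is small enough to survive Cauchy–Schwarz on a ball of radius slightly larger than $t$. We first bound the solution outside that ball.

**Lemma 8.** Under the hypotheses of (b), for $t,R\ge1$,
$$\int_{|x|>2R}|f(t,x)|\,dx\lesssim R^{\frac n2-q_1}+R^{\frac n2}(t/R)^q\,t^{-\frac n4}.$$

*Proof.* By (Q1), (Q2) and Young's inequality, at each $(t,x)$,
$$\begin{aligned}\langle\Gamma(f,f)-Lf,f\rangle&\le C|f|_{H_0}\big(|Pf|+|P^\perp f|_{N_0}\big)|P^\perp f|_{N_0}-\lambda|P^\perp f|_{N_0}^2\\&\le C|f|_{H_0}^2|f|^2 .\end{aligned}$$
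Here we used that $\sup_x|f|_{H_0}\lesssim E_0(0)^{1/2}$ is small. Moreover
$$A(t):=\sup_x|f|^2_{H_0}\lesssim\|\hat u\|_1^2+E^h_{b'},$$
so $A$ is integrable on $(0,\infty)$ by (5.2) and (5.3).

Let $0\le\chi\le1$ be smooth, equal to $0$ on $|x|\le1$ and to $1$ on $|x|\ge2$. Put $y(t)=\|\chi(x/R)^qf(t)\|^2$. Multiply (1.1) by $\chi(x/R)^{2q}f$ and integrate. By Hölder's inequality,
$$\begin{aligned}y'&\le CAy+\frac CR\iint\chi(x/R)^{2q-1}|v|f^2\,dx\,dv\\&\le CAy+\frac CR\,y^{1-\frac1{2q}}\,\||v|^qf\|^{1/q}.\end{aligned}$$
By (5.1), $\||v|^qf(t)\|\lesssim\langle t\rangle^{-n/4}$. Apply Gronwall's lemma to $(y+\varepsilon)^{1/(2q)}$ and let $\varepsilon\downarrow0$. This gives
$$y(t)^{\frac1{2q}}\lesssim y(0)^{\frac1{2q}}+R^{-1}t^{1-\frac n{4q}}.$$
Thus $\|\mathbf 1_{|x|>2R}f(t)\|\lesssim R^{-q_1}+(t/R)^qt^{-n/4}$.

Apply this with $2^jR$ in place of $R$, and use Cauchy–Schwarz on each dyadic shell. The sum over $j\ge0$ converges because $q,q_1>n/2$. ∎

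*Proof of (b).* Since $q>2n$, we can choose $\eta$ with
$$\frac3{4q-2n}<\eta<\frac1{2n}.$$
Put $R=t^{1+\eta}$ and $\Omega=\{|x|\le2R\}$, with $t$ so large that $R\ge ct$. Define
$$(f^{(0)},\Phi_0,\Phi_0^*)=(f,\Phi,\Phi^*),\qquad(f^{(1)},\Phi_1,\Phi_1^*)=(P^\perp f,\Psi,\Psi^*).$$
Write $L^1$ for $L^1_xL^2_v$. For $j=0,1$,
$$\|f^{(j)}-\Phi_j\|_{L^1}\le\|f^{(j)}-\Phi_j^*\|_{L^1(\Omega)}+\|\Phi^*_j-\Phi_j\|_{L^1}+\|f\|_{L^1(\Omega^c)}+\|\Phi_j\|_{L^1(\Omega^c)} .$$
We show that each term is $o(t^{\frac{n-1}4-\frac j2})$.

1. By Proposition 5 with $p=2$, the first term is $O(\Lambda\,t^{\frac n4-\frac12+\frac{n\eta}2-\frac j2})$. This suffices since $\frac{n\eta}2<\frac14$.

2. By Lemma 6, the second term is at most
$$Ct^{\frac{n-1}4-\frac j2}\int\min(1,|y|/\sqrt t)\,|Pf_0(y)|\,dy .$$
The integral tends to $0$ by dominated convergence.

3. By Lemma 8, the third term is $O\big(t^{\frac n2-q_1}+t^{\frac n4-\eta(q-\frac n2)}\big)$. This is $o(t^{\frac{n-3}4})$, because $q_1>\max(\frac n2,\frac54)\ge\frac{n+3}4$ and $\eta(q-\frac n2)>\frac34$.

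4. By Lemma 6, the fourth term is $O(t^{-j/2})$.

This proves the required estimate in $L^1_xL^2_v$. Part (a) gives it in $L^2_xL^2_v$. Since $\alpha(r)$ is affine in $1/r$ for $1\le r\le2$, interpolation gives it in $L^r_xL^2_v$. Finally, $\|\cdot\|_{Z_r}\le\|\cdot\|_{L^r_xL^2_v}$ for $r\le2$ by Minkowski's inequality. ∎

*Proof of (c).* The statements in $Z_r$ follow from (a), (b) and Lemma 7. For the last statement, Cauchy–Schwarz in $v$ gives
$$\|\sqrt\mu(f-\Phi)\|_{L^1_{x,v}}\le\|f-\Phi\|_{Z_1}=o(t^{(n-1)/4}).$$
Since $\ker L$ is finite-dimensional, $\|\sqrt\mu\,\Phi\|_{L^1_{x,v}}\approx\|\Phi\|_{Z_1}\approx t^{(n-1)/4}$. ∎

## 8. Proof of Theorem C

Formulas (3.4) and (3.5) did not use (Q4), so they apply here. Note that $\sigma'>\frac12$ and $2\sigma'-\frac12>\sigma$.

By (1.4), applied separately to $Pf$ and $P^\perp f$,
$$\|\hat f\|_{L^1_kL^2(m,m+1;N_\ell)}\lesssim\langle m\rangle^{-\sigma'} .$$
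The second form of (Q2) and Minkowski's inequality give, for $b\in\{0,\ell\}$,
$$\Gamma_m^b\lesssim\|\hat f\|_{L^\infty(m,m+1;L^2_b)}*_k\|\hat f\|_{L^2(m,m+1;N_b)} .$$
By Young's convolution inequality,
$$\|\Gamma^0_m\|_p\lesssim\langle m\rangle^{-\sigma'},\qquad\|\Gamma^0_m\|_1+\|\Gamma^\ell_m\|_1\lesssim\langle m\rangle^{-2\sigma'}.$$

Integrate (3.4) over $|k|\le1$. For the linear term and for $m\le t/2$, use (2.5), Hölder's inequality and (2.6) in $L^{p'}$, noting that $\frac3{2p'}=\sigma$. For $m>t/2$, use (2.6) in $L^\infty$. For $t\ge1$ this gives
$$\|\hat u(t)\|_1\lesssim t^{-\sigma}+t^{-\sigma-\frac12}\sum_{m\le t/2}\langle m\rangle^{-\sigma'}+t^{-2\sigma'}\sum_{t/2<m\le t}\langle t-m\rangle^{-\frac12}\lesssim t^{-\sigma}.$$

Now apply (3.2) to (3.5) with $b=0$ and $a=\beta=\frac32$, and integrate in $k$. For $t\ge2$,
$$\|\hat h(t)\|_1\lesssim t^{-3/2}+t^{-2\sigma'}+t^{-\sigma}\lesssim t^{-\sigma}.$$
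Since $f=u+h$, the theorem follows. ∎
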